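\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\RR}{\mathbb{R}}

\title{Short proofs of proper proximality in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez, Huang and L\'ecureux proved the proper proximality of groups with suitable proper actions on rank one $\cat$ spaces and their products, on thick affine buildings, and on hierarchically hyperbolic spaces. We give short proofs of these theorems under the same hypotheses.

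In the $\cat$ setting, we follow the orbit of an interior point instead of the orbit of a measure at infinity. It then only remains to rule out invariant measures. This also handles geodesically complete spaces with no Euclidean factor, without Rank Rigidity.

In the hierarchically hyperbolic setting, we play ping-pong with two Dirichlet domains, and no boundary of the hierarchical structure is needed. The same two domains give the theorem of Osin, Toyosawa and Yang on acylindrically hyperbolic groups, without hyperbolically embedded subgroups.
\end{abstract}

\section*{Introduction}

Boutonnet, Ioana and Peterson \cite{BIP} call a countable group $G$ \emph{properly proximal} if it acts on a compact space with no invariant probability measure, in such a way that for some probability measure $\eta$ and each fixed $h\in G$, the measures $gh\eta$ and $g\eta$ become indistinguishable as $g\to\infty$ (see Definition~\ref{de:pp}). They showed that the von Neumann algebra of such a group has no weakly compact Cartan subalgebra. Horbez, Huang and L\'ecureux \cite{HHL} then established the property for large classes of $\cat$ groups and of hierarchically hyperbolic groups.

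The purpose of this paper is to give simpler proofs of the main theorems of \cite{HHL}. These are Theorems~\ref{A}, \ref{B}, \ref{D} and~\ref{E} below.

\paragraph*{Groups acting on $\cat$ spaces.}
An isometric action on a $\cat$ space $X$ is \emph{nonelementary} if it has neither a fixed point in $X$ nor a finite orbit in the visual boundary $\partial_\infty X$. It is \emph{minimal} if $X$ is the only nonempty closed convex invariant subset. A \emph{rank one} isometry is one that translates along a geodesic line bounding no flat half-plane.

\begin{theointro}[{\cite[Theorems~1 and~2]{HHL}}]\label{A}
Suppose that a countable group $G$ acts by isometries on proper $\cat$ spaces $X_1,\dots,X_k$, with $k\ge1$, and that each action is nonelementary and has a rank one element. If the diagonal action on $X_1\times\dots\times X_k$ is proper, then $G$ is properly proximal.
\end{theointro}

\begin{theointro}[{\cite[Theorem~4]{HHL}}]\label{B}
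A countable group with a proper, minimal, nonelementary isometric action on a locally finite thick affine building is properly proximal.
\end{theointro}

The corollaries of \cite{HHL} on cube complexes and on $2$-dimensional complexes are deduced there from these two theorems, and we do not repeat the deductions. Our proof of Theorem~\ref{B} also gives the next statement, which we have not found in the literature. In \cite{HHL}, the Rank Rigidity Conjecture is proposed as a route to its cocompact case, and that route is carried out for Hadamard manifolds.

\begin{theointro}\label{C}
Let $X$ be a proper geodesically complete $\cat$ space with no Euclidean factor. A countable group with a proper nonelementary isometric action on $X$ which is minimal or cocompact is properly proximal.
\end{theointro}

\paragraph*{Hierarchically hyperbolic groups and mapping class groups.}
The terms in the next statement are explained in Section~\ref{sec:review}.

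\begin{theointro}[{\cite[Theorem~6]{HHL}}]\label{D}
Suppose that a countable group $G$ acts nonelementarily by automorphisms on a hierarchically hyperbolic space $(\calx,\mathfrak S)$, where $\calx$ is proper. If the action on $\calx$ is proper and by uniform quasi-isometries, and if the principal projection is almost equivariant, then $G$ is properly proximal.
\end{theointro}

Write $\FC(H)$ for the set of elements of a group $H$ whose conjugacy class is finite.

\begin{theointro}[{\cite[Theorem~7]{HHL}}]\label{E}
Let $\Sigma$ be a closed connected oriented surface with finitely many points removed, and let $H$ be an infinite subgroup of $\Mod(\Sigma)$. If $H$ has two independent loxodromic elements on the curve graph, then it is properly proximal. In general, $H$ is properly proximal exactly when $\FC(H)$ is finite.
\end{theointro}

With a few more lines, our proof of Theorem~\ref{D} recovers a recent result of Osin, Toyosawa and Yang.

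\begin{theointro}[{\cite[Theorem~1.4(a)]{OTY}}]\label{F}
Countable acylindrically hyperbolic groups are properly proximal.
\end{theointro}

\paragraph*{On the proofs.}
In \cite{HHL} the measure $\eta$ lives at infinity, and most of the work goes into showing that divergent sequences of group elements contract it. For rank one groups this takes a Cantor set of Morse rays and a convergence theorem of Papasoglu and Swenson \cite{PS}. For buildings it takes measures on the chambers at infinity, and a proof that almost every chamber is opposite a given one. For hierarchically hyperbolic spaces it takes the compactification of \cite{DHS} and a study of its dynamics.

None of this is used here. In a $\cat$ space, the points $go$ and $gho$ stay a fixed distance apart, so they have the same limits at infinity. We may therefore use the Dirac mass at an interior point $o$, made diffuse by multiplying it with an interval. Theorem~\ref{A} follows in a few lines, and Theorem~\ref{B} follows from a convexity argument which uses almost nothing about buildings.

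For Theorem~\ref{D}, we take two loxodromic elements of the principal hyperbolic space and consider the complements of their Dirichlet domains. These sets satisfy a ping-pong condition for purely metric reasons. Their preimages in $\calx$ diverge from each other, by a direct application of the axioms. The ratio of the distances to two such sets then provides the required compact space.

\paragraph*{Relation to earlier work.}
The closest work after \cite{HHL} is \cite{OTY}. Combined with the acylindrical hyperbolicity results of \cite{Sis} and \cite{BHS1}, it gives the case $k=1$ of Theorem~\ref{A} and the case of hierarchically hyperbolic groups in Theorem~\ref{D}. It relies on the theory developed in \cite{DGO}: the finite radical, the existence of hyperbolically embedded cyclic subgroups, and the bound on isolated components of geodesic polygons. We need neither this theory nor the results of \cite{Sis,BHS1}. We also cover products and buildings, where the groups need not be acylindrically hyperbolic. On the other hand, \cite{OTY} proves a sharper combinatorial property, called $\mathrm{PP}(2)$, which we do not address.

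Several of our ingredients are known, and we reprove them because the proofs are short. Dirac masses already appear in \cite[Section~3.2]{BIP}, and Lemma~\ref{lem:dirac} is in substance part of \cite[Theorem~4.3]{BIP}. Proposition~\ref{prop:pingpong} is a special case of the criterion in \cite[Theorem~1.3]{OTY}. Its proof uses the same ratio of distances, a standard device for Higson compactifications \cite{DKU}. Lemma~\ref{lem:small} is classical, see for instance \cite{FO}. Averaging Busemann functions is an idea of Adams and Ballmann \cite{AdB}, which \cite{HHL} also uses. The projection to an epigraph in Proposition~\ref{prop:affine} is a variant of the resolvent of a convex function \cite{May}. Lemma~\ref{lem:diverge} is in the spirit of the proof of acylindricity in \cite[Section~14]{BHS1}. The reduction of the last assertion of Theorem~\ref{E} to the first is that of \cite{HHL}. What we contribute is the observation that these elementary tools suffice, together with the choice of ping-pong sets in Section~\ref{sec:dirichlet}.

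\paragraph*{Organization of the paper.}
Section~\ref{sec:criteria} contains two criteria for proper proximality. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Section~\ref{sec:cat}, and Theorems~\ref{D}, \ref{E} and~\ref{F} in Section~\ref{sec:hhs}. These last two sections are independent.

\section{Criteria for proper proximality}\label{sec:criteria}

We recall the definition, in the form used in \cite{HHL}, and derive two sufficient conditions from it.

\subsection{Proper proximality from the orbit of a point}

A \emph{compact $G$-space} is a compact Hausdorff space on which $G$ acts by homeomorphisms. A measure is \emph{diffuse} if it has no atom.

\begin{de}[{\cite[Definition~4.1]{BIP}}]\label{de:pp}
A countable group $G$ is \emph{properly proximal} if one can find compact $G$-spaces $K_1,\dots,K_\ell$ without invariant probability measures, and diffuse probability measures $\eta_i$ on $K_i$, with the following property. For each nonprincipal ultrafilter $\omega$ on $G$ there is an index $i$ such that, in the weak-$*$ topology,
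\[\lim_{g\to\omega}(gh\eta_i-g\eta_i)=0\qquad\text{for all }h\in G.\]
\end{de}

\begin{lemma}\label{lem:dirac}
Let $K_1,\dots,K_\ell$ be compact $G$-spaces without invariant probability measures, and let $x_i\in K_i$. Suppose that for each nonprincipal ultrafilter $\omega$ on $G$ there is an index $i$ such that $\lim_{g\to\omega}ghx_i=\lim_{g\to\omega}gx_i$ for all $h\in G$. Then $G$ is properly proximal.
\end{lemma}

\begin{proof}
Let $G$ act on $K_i\times[0,1]$ through the first factor. An invariant probability measure on this space would project to one on $K_i$. The measure $\eta_i=\delta_{x_i}\otimes\Leb$ is diffuse, and $g\eta_i=\delta_{gx_i}\otimes\Leb$ depends weak-$*$ continuously on the point $gx_i$.
\end{proof}

\subsection{Proper proximality from ping-pong}

\begin{prop}\label{prop:pingpong}
Let $A,B$ be disjoint subsets of a countable group $G$, with complements $A^c,B^c$, and let $a,b\in G$. Suppose that
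\begin{enumerate}
\item[(i)] the sets $A^c,aA^c,a^2A^c$ are pairwise disjoint, and so are $B^c,bB^c,b^2B^c$;
\item[(ii)] $Ah\cap B$ is finite for every $h\in G$.
\end{enumerate}
Then $G$ is properly proximal.
\end{prop}

\begin{proof}
Fix an integer-valued left-invariant metric $d$ on $G$ with finite balls, for example the word metric in which the $n$-th element of $G$ has weight $n$. The sets $A$ and $B$ are nonempty by (i). Put
\[u=d(\cdot,A),\qquad v=d(\cdot,B),\qquad f=\frac{u}{u+v}.\]
Thus $f\colon G\to[0,1]$ equals $0$ on $A$ and $1$ on $B$. Let $F$ be the ball of radius $R$ around the identity. If $u(g)+v(g)\le R$, then $g$ is within distance $R$ of $AF\cap B$, which is finite by (ii). So $u+v$ tends to infinity on $G$. As $u$ and $v$ are $1$-Lipschitz, we get for each $h\in G$
\begin{equation}\label{eq:slow}
|f(gh)-f(g)|\le\frac{d(g,gh)}{u(g)+v(g)}=\frac{d(1,h)}{u(g)+v(g)}\xrightarrow[g\to\infty]{}0.
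\end{equation}

Let $G$ act on $[0,1]^G$ by $(g\varphi)(k)=\varphi(kg)$, and let $K$ be the closure of the orbit of $f$. By \eqref{eq:slow}, each coordinate of $ghf-gf$ tends to $0$ as $g\to\infty$. By Lemma~\ref{lem:dirac}, it remains to show that $K$ has no invariant probability measure.

By (i), for every $g\in G$, at least two of $g,a^{-1}g,a^{-2}g$ belong to $A$, and at least two of $g,b^{-1}g,b^{-2}g$ belong to $B$. Hence the inequalities
\[\varphi(1)+\varphi(a^{-1})+\varphi(a^{-2})\le1,\qquad \varphi(1)+\varphi(b^{-1})+\varphi(b^{-2})\ge2\]
hold for $\varphi=gf$, and so for all $\varphi\in K$. Since $\varphi(k)=(k\varphi)(1)$, all coordinates would have the same mean $m$ under an invariant probability measure. This gives $3m\le1$ and $3m\ge2$, which is absurd.
\end{proof}

\section{Proper proximality of groups acting on $\cat$ spaces}\label{sec:cat}

For a proper $\cat$ space $X$, we write $\overline X=X\cup\partial_\infty X$ for the visual compactification. All the results of this section come from the following one.

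\begin{theo}\label{theo:cat}
Suppose that a countable group $G$ acts by isometries on proper $\cat$ spaces $X_1,\dots,X_k$, and that the diagonal action on their product is proper. If no $\overline{X_i}$ carries a $G$-invariant probability measure, then $G$ is properly proximal.
\end{theo}

\begin{lemma}\label{lem:small}
Let $(x_j)$ and $(y_j)$ be families of points in a proper $\cat$ space $X$, with $d(x_j,y_j)$ bounded. If $x_j$ converges along some filter to $\xi\in\partial_\infty X$, then so does $y_j$.
\end{lemma}

\begin{proof}
Fix $o\in X$ and $r>0$. By comparison with the Euclidean plane, the points at distance $r$ from $o$ on $[o,x_j]$ and on $[o,y_j]$ are at most $2r\,d(x_j,y_j)/d(o,x_j)$ apart. This tends to $0$, and we conclude by the definition of the cone topology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cat}]
Pick $o_i\in X_i$, and let $\omega$ be a nonprincipal ultrafilter on $G$. By properness, $\lim_{g\to\omega}d(o_i,go_i)=\infty$ for some $i$, so $go_i$ converges along $\omega$ to a point of $\partial_\infty X_i$. For each $h\in G$ the distance $d(gho_i,go_i)$ does not depend on $g$, so $gho_i$ has the same limit by Lemma~\ref{lem:small}. Apply Lemma~\ref{lem:dirac} with $K_i=\overline{X_i}$ and $x_i=o_i$.
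\end{proof}

\subsection{Rank one groups and products}

We use the north-south dynamics of a rank one isometry $g$ of a proper $\cat$ space $X$. If $g^-$ and $g^+$ are the backward and forward endpoints of its axis, then $g^nz\to g^+$ as $n\to+\infty$, for every $z\in\overline X\setminus\{g^-\}$ \cite[Lemma~III.3.3]{Bal}.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mu$ be a $G$-invariant probability measure on $\overline{X_i}$, and let $g\in G$ be rank one on $X_i$. By dominated convergence, $\mu=\lim_n g^n\mu$ is supported on $\{g^-,g^+\}$. Its support is then a nonempty finite invariant subset of $\partial_\infty X_i$, contrary to nonelementarity. So Theorem~\ref{theo:cat} applies.
\end{proof}

\subsection{Groups acting on buildings}

Let $X$ be a proper $\cat$ space with a base point $o$. For $x,z\in X$, put $\beta_z(x)=d(x,z)-d(o,z)$. As a function of $z$, this extends continuously to $\overline X$, and for $z\in\partial_\infty X$ one obtains the Busemann function of $z$ \cite[Theorem~II.8.13]{BH}. Each $\beta_z$ is convex and $1$-Lipschitz, and is nonconstant unless $X$ is a point. For every isometry $g$ we have
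\begin{equation}\label{eq:cocycle}
\beta_{gz}(gx)=\beta_z(x)+\beta_{gz}(go).
\end{equation}
A function on $X$ is \emph{affine} if it is affine along every geodesic.

\begin{prop}\label{prop:affine}
Suppose that $G$ acts minimally by isometries on $X$, with no fixed point in $\partial_\infty X$. If $\overline X$ carries a $G$-invariant probability measure $\mu$, then $\beta_z$ is affine for some $z\in\overline X$.
\end{prop}

\begin{proof}
The function $\beta=\int\beta_z\,d\mu(z)$ is convex and continuous. By \eqref{eq:cocycle}, it satisfies $\beta(gx)=\beta(x)+\chi(g)$, where $\chi(g)=\beta(go)$. So $G$ acts by isometries on the $\cat$ space $X\times\RR$ through $g(x,t)=(gx,t+\chi(g))$, and it preserves the closed convex set $Z=\{(x,t)\mid t\ge\beta(x)\}$.

Let $(x_n,t_n)$ be the point of $Z$ closest to $(o,-n)$. The projection to $Z$ is equivariant and $1$-Lipschitz \cite[Proposition~II.2.4]{BH}, so
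\[d(gx_n,x_n)^2\le d(go,o)^2+\chi(g)^2\qquad\text{for all $g$ and $n$.}\]
By Lemma~\ref{lem:small}, an accumulation point of $(x_n)$ in $\partial_\infty X$ would be fixed by $G$. Hence $(x_n)$ accumulates at some point $x_\infty\in X$. For $y\in X$, comparing $(x_n,t_n)$ with $(y,\beta(y))\in Z$ gives $(t_n+n)^2\le d(o,y)^2+(\beta(y)+n)^2$, whence
\[\beta(x_n)\le t_n\le\beta(y)+\frac{d(o,y)^2+\beta(y)^2}{2n}.\]
So $\beta$ attains its minimum at $x_\infty$. The set of minimizers is closed, convex and invariant, so $\beta$ is constant by minimality.

Now let $m$ be the midpoint of any two points $x,y\in X$. The continuous function $z\mapsto\beta_z(x)+\beta_z(y)-2\beta_z(m)$ is nonnegative and has integral $0$, so it vanishes on the support of $\mu$. Thus $\beta_z$ is affine for every $z$ in this support.
\end{proof}

A locally finite affine building is a proper $\cat$ space. It is covered by apartments, which are convex copies of Euclidean space cut into bounded chambers by hyperplanes called walls. Any two chambers lie in a common apartment. \emph{Thickness} means that each panel (codimension one face of a chamber) lies in at least three chambers. See \cite[Chapter~11]{AB}.

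\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{theo:cat} and Proposition~\ref{prop:affine}, it is enough to show that every affine function $\varphi$ on the building is constant.

Take an interior point of a panel, and three chambers containing this panel. In each chamber, consider a short segment leaving this point perpendicularly to the panel, and let $\lambda_1,\lambda_2,\lambda_3$ be the slopes of $\varphi$ along these segments. Any two of the segments form a geodesic in some apartment. So $\lambda_i+\lambda_j=0$ for $i\ne j$, and all three slopes vanish.

It follows that the gradient of $\varphi$ on any apartment is parallel to all of its walls. Since chambers are bounded, this gradient is zero. Any two points lie in an apartment, so $\varphi$ is constant.
\end{proof}

\subsection{Groups acting on geodesically complete spaces}

\begin{proof}[Proof of Theorem~\ref{C}]
A cocompact action on $X$ is minimal. Indeed, the distance to a nonempty closed convex invariant set is then a bounded convex function, so it is constant on each line, and any two points lie on a line.

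By Theorem~\ref{theo:cat} and Proposition~\ref{prop:affine}, it remains to see that no $\beta_z$ is affine. If $z\in X$, this is clear along a line through $z$. Suppose that $\beta_z$ is affine with $z\in\partial_\infty X$. Extending the rays that end at $z$, we cover $X$ by lines $\ell$, parametrized so that $\beta_z(\ell(t))=-t$ for all $t\in\RR$. The level set $\beta_z^{-1}(-t)$ is closed and convex. As $\beta_z$ is $1$-Lipschitz, the projection to this set sends all of $\ell$ to $\ell(t)$. So two such lines satisfy $d(\ell(t),\ell'(t))\le d(\ell(s),\ell'(s))$ for all $s,t$, and are therefore parallel. A $\cat$ space covered by parallel lines splits off a factor $\RR$ \cite[Theorem~II.2.14]{BH}, a contradiction.
\end{proof}

\section{Proper proximality of hierarchically hyperbolic groups}\label{sec:hhs}

We now prove Theorem~\ref{D} by checking the hypotheses of Proposition~\ref{prop:pingpong}, and then turn to Theorems~\ref{F} and~\ref{E}.

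\subsection{Review of the axioms}\label{sec:review}

We need only a small part of \cite[Definition~1.1]{BHS2}. A hierarchically hyperbolic space consists of a metric space $\calx$, an index set $\mathfrak S$ with a maximal element $S_0$, geodesic hyperbolic spaces $\calc U$ for $U\in\mathfrak S$, and projections $\pi_U$ sending points of $\calx$ to uniformly bounded subsets of $\calc U$. Choosing a point in each of these subsets, we treat the $\pi_U$ as maps. Write $d_U(x,y)=d(\pi_U(x),\pi_U(y))$, and $Y=\calc S_0$, $\pi=\pi_{S_0}$. There is a constant $E$ such that the following hold.
\begin{enumerate}
\item[(H1)] $d_U(x,y)\le E\,d(x,y)+E$ for all $U\in\mathfrak S$ and $x,y\in\calx$.
\item[(H2)] Each $U\ne S_0$ comes with a set $\rho^U\subseteq Y$ of diameter at most $E$. If a geodesic from $\pi(x)$ to $\pi(y)$ misses the $E$-neighborhood of $\rho^U$, then $d_U(x,y)\le E$.
\item[(H3)] For each $\kappa$ there is $\theta$ such that $\sup_U d_U(x,y)\le\kappa$ implies $d(x,y)\le\theta$.
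\end{enumerate}
Here (H1) and (H3) are the projection and uniqueness axioms. Property (H2) is the usual combination of two other axioms: the image of the geodesic under $\rho^{S_0}_U$ is uniformly bounded by the bounded geodesic image axiom, and it is uniformly close to both $\pi_U(x)$ and $\pi_U(y)$ by the consistency axiom.

A group $G$ of automorphisms acts on $Y$ by isometries. It acts \emph{nonelementarily} if it has two loxodromic elements on $Y$ that are independent, that is, have no common fixed point at infinity. The principal projection is \emph{almost equivariant} if there is $C$ with $d(\pi(gx),g\pi(x))\le C$ for all $g\in G$ and $x\in\calx$.

\subsection{Ping-pong with Dirichlet domains}\label{sec:dirichlet}

In this subsection $Y$ is any geodesic hyperbolic space with a base point $o$, and $G$ acts on $Y$ by isometries with independent loxodromic elements $a,b$. We write
\[|y|=d(o,y),\qquad (y|z)_w=\tfrac12\big(d(w,y)+d(w,z)-d(y,z)\big),\qquad (y|z)=(y|z)_o.\]
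Fix $\delta$ such that $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all points of $Y$. By independence,
\[c=2\delta+\sup_{m,n\in\mathbb Z}(a^mo\,|\,b^no)\]
is finite. Given $L\ge0$, replace $a$ and $b$ by high powers, keeping the same $c$, so that $|so|>2c+L$ for all $s$ in
\[P=\{a^{\pm1},a^{\pm2}\}\qquad\text{and in}\qquad Q=\{b^{\pm1},b^{\pm2}\}.\]
For $s\in G$, consider the half-space $W_s=\{y\in Y\mid d(y,so)\le d(y,o)\}$, and put
\[A=\{g\in G\mid go\in W_s\text{ for some }s\in P\},\qquad B=\{g\in G\mid go\in W_t\text{ for some }t\in Q\}.\]

\begin{lemma}\label{lem:halfspaces}
Let $s\in P$, $t\in Q$, $y\in W_s$ and $z\in W_t$.
\begin{enumerate}
\item[(1)] Every geodesic $[y,so]$ lies in $W_s$, and every geodesic $[z,to]$ lies in $W_t$.
\item[(2)] We have $(y|so)>c+L/2$, $\;(y|z)\le c\;$ and $\;d(y,z)>L$.
\item[(3)] The sets $A$ and $B$ are disjoint and satisfy condition \textup{(i)} of Proposition~\ref{prop:pingpong}.
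\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $w\in[y,so]$, then $d(w,so)=d(y,so)-d(y,w)\le d(y,o)-d(y,w)\le d(w,o)$. The case of $W_t$ is the same.

(2) The definition of $W_s$ gives $|y|\ge(y|so)\ge|so|/2>c+L/2$, and likewise $|z|\ge(z|to)>c+L/2$. Since
\[\min\{(so|y),(y|z),(z|to)\}\le(so|to)+2\delta\le c,\]
we must have $(y|z)\le c$. Then $d(y,z)=|y|+|z|-2(y|z)>L$.

(3) Disjointness follows from (2). If $g\in a^iA^c$ with $i\in\{0,1,2\}$, then $go$ is strictly closer to $a^io$ than to the other two of the points $o,ao,a^2o$. This holds for at most one $i$. The same applies to $B$ and $b$.
\end{proof}

So to prove that $G$ is properly proximal, we only have to show that for a suitable $L$, every set $Ah\cap B$ is finite.

\subsection{Divergence and proper proximality}

Assume the hypotheses of Theorem~\ref{D}. Fix $x_0\in\calx$ and take $o=\pi(x_0)$, so that $d(\pi(gx_0),go)\le C$ for all $g\in G$. By hyperbolicity, there is $D$ such that two geodesics of $Y$ whose corresponding endpoints are at most $C$ apart lie in each other's $D$-neighborhoods. Define $A$ and $B$ as above, with any $L\ge2D+3E$.

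\begin{lemma}\label{lem:diverge}
For each $R$ there is $R'$ with the following property: if $g\in A$ and $g'\in B$ satisfy $d(gx_0,g'x_0)\le R$, then $d(x_0,gx_0)\le R'$.
\end{lemma}

\begin{proof}
Choose $s\in P$ and $t\in Q$ with $go\in W_s$ and $g'o\in W_t$, and put
\[x=gx_0,\qquad x'=g'x_0,\qquad p=sx_0,\qquad q=tx_0.\]
As $P$ and $Q$ are finite, (H1) provides $M$, depending only on $R$, such that $d_U(x,x')\le M$ and $d_U(p,q)\le M$ for every $U$. By (H3), and since $p$ ranges over a finite set, it suffices to bound $d_U(x,p)$ independently of $U$, $g$ and $g'$.

Let $U\ne S_0$. By Lemma~\ref{lem:halfspaces}(1), geodesics $[\pi(x),\pi(p)]$ and $[\pi(x'),\pi(q)]$ lie in the $D$-neighborhoods of $W_s$ and $W_t$ respectively. By Lemma~\ref{lem:halfspaces}(2), any point of the first is more than $3E$ away from any point of the second. So one of them misses the $E$-neighborhood of $\rho^U$. By (H2), either $d_U(x,p)\le E$ or $d_U(x',q)\le E$. In both cases $d_U(x,p)\le E+2M$.

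For $U=S_0$, the triangle inequality and Lemma~\ref{lem:halfspaces}(2) give
\[|go|\le(go\,|\,g'o)+d(go,g'o)\le c+M+2C,\]
and $d_{S_0}(x,p)\le|go|+|so|+2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $h\in G$. The action on $\calx$ is by uniform quasi-isometries, so $R=\sup_g d(gx_0,ghx_0)$ is finite. By Lemma~\ref{lem:diverge}, every $g\in A$ with $gh\in B$ satisfies $d(x_0,gx_0)\le R'$. Only finitely many elements do so, because $\calx$ and the action are proper. Thus $Ah\cap B$ is finite, and Proposition~\ref{prop:pingpong} applies.
\end{proof}

\begin{rk}
Theorems~2.1 and~3.1 of \cite{HHL} also have a conclusion for actions that are not proper. It asks for compact metrizable spaces as in Definition~\ref{de:pp}, with the convergence required only along a subsequence of each sequence $(g_n)$ such that $d(x_0,g_nx_0)\to\infty$. Our proofs give this too. In the rank one case, use $\overline X\times[0,1]$ and Lemma~\ref{lem:small} as before. In the present setting, run the proof of Proposition~\ref{prop:pingpong} with $u(g)=d(gx_0,Ax_0)$ and $v(g)=d(gx_0,Bx_0)$. For $L$ large we have $u+v>0$, by (H1) and Lemma~\ref{lem:halfspaces}(2). Moreover $u(g)+v(g)\to\infty$ as $d(x_0,gx_0)\to\infty$, by Lemma~\ref{lem:diverge}.
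\end{rk}

\subsection{Application to acylindrically hyperbolic groups}

An acylindrically hyperbolic group acts acylindrically on a geodesic hyperbolic space $Y$, with two independent loxodromic elements \cite[Theorem~1.1]{Osi}. Acylindricity implies that for each $\varepsilon>0$ there is $R>0$ such that, given two points at distance $R$, only finitely many elements move both of them by at most $\varepsilon$. We will also use the standard estimate $d(w,[y,z])\le(y|z)_w+2\delta$.

\begin{proof}[Proof of Theorem~\ref{F}]
In the notation of Section~\ref{sec:dirichlet}, take the constant $R$ associated with $\varepsilon=2c+6\delta+1$, and let $L=2R$. Fix $h\in G$, $s\in P$ and $t\in Q$. It suffices to show that only finitely many $g\in G$ satisfy $y:=go\in W_s$ and $z:=gho\in W_t$.

Let $w\in[o,so]$ be the point with $|w|=R$. By Lemma~\ref{lem:halfspaces}(2), we have $(y|w)\ge\min\{(y|so),(so|w)\}-\delta=R-\delta$, that is, $d(y,w)\le|y|-R+2\delta$. As $d(z,w)\le|z|+R$, we get $(y|z)_w\le(y|z)+\delta\le c+\delta$. So $o$ and $w$ are both within $c+3\delta$ of $g[o,ho]$.

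Hence $g^{-1}o$ and $g^{-1}w$ lie in the $(c+3\delta)$-neighborhood of the fixed segment $[o,ho]$. Cover this neighborhood by finitely many sets of diameter at most $\varepsilon$. If $g^{-1}o,g'^{-1}o$ lie in a common set and so do $g^{-1}w,g'^{-1}w$, then $g'g^{-1}$ moves both $o$ and $w$ by at most $\varepsilon$. So there are finitely many possibilities for $g$.
\end{proof}

\subsection{Application to subgroups of mapping class groups}

We follow \cite{HHL} here, using three known facts.

First, apart from the low-complexity cases in which it is finite or virtually free, $\Mod(\Sigma)$ acts properly by isometries on its locally finite marking graph. This graph is hierarchically hyperbolic, its principal space is the curve graph, and its principal projection is almost equivariant \cite[Theorem~11.1]{BHS2}.

Second, proper proximality is a commensurability invariant, and it fails for inner amenable groups \cite[Proposition~1.6]{BIP}.

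Third, by the structure theory of \cite{Iva}, every $H\subseteq\Mod(\Sigma)$ has a torsion-free subgroup $H^0$ of finite index with a homomorphism
\[(\phi_1,\dots,\phi_k)\colon H^0\to\Mod(\Sigma_1)\times\dots\times\Mod(\Sigma_k)\]
whose kernel is central, and such that each $\phi_i(H^0)$ is abelian or contains two independent pseudo-Anosov classes. The $\Sigma_i$ are the punctured surfaces obtained by cutting $\Sigma$ along a maximal $H^0$-invariant multicurve.

\begin{proof}[Proof of Theorem~\ref{E}]
The first assertion follows from Theorem~\ref{D} and the first fact. When $\Mod(\Sigma)$ is virtually free, use instead Theorem~\ref{A} and a proper action on a locally finite tree.

If $\FC(H)$ is infinite, then the uniform measures on the finite conjugacy classes of $H$ accumulate at an atomless conjugation-invariant mean. So $H$ is inner amenable, and is not properly proximal.

Suppose that $\FC(H)$ is finite. The center of $H^0$ is torsion-free and lies in $\FC(H)$, so it is trivial. In particular $(\phi_1,\dots,\phi_k)$ is injective. Let $I$ be the set of indices $i$ for which $\phi_i(H^0)$ is nonabelian. If $g\in H^0$ is killed by all $\phi_i$ with $i\in I$, then its commutators with elements of $H^0$ are killed by all the $\phi_i$. So $g$ is central, hence trivial. Thus $H^0$ embeds in $\prod_{i\in I}\phi_i(H^0)$, and each factor is properly proximal by the first assertion.

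Every nonprincipal ultrafilter on $H^0$ has a nonprincipal image in one of these factors. So the compact spaces and measures provided by Definition~\ref{de:pp} for the factors, taken together, show that $H^0$ is properly proximal. The same then holds for $H$.
\end{proof}

\end{document}
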